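\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\labelenumi}{\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{Singularity without Strong Singularity:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grossman and Wiggins that the subfactor of index $2+\sqrt2$ of the hyperfinite II$_1$ factor is singular, but is not $\alpha$-strongly singular for any $\alpha>\sqrt{2(\sqrt2-1)}$. The argument uses only the first properties of the index and the basic construction. It needs no planar algebras, bimodules or classification results, and it applies to every inclusion of II$_1$ factors of this index.
\end{abstract}

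\section{Introduction}

A von Neumann subalgebra $B$ of a II$_1$ factor $M$ is called singular, following Dixmier \cite{Dix}, if every unitary $u\in M$ with $uBu^*=B$ belongs to $B$. A quantitative form of this condition was introduced by Sinclair and Smith \cite{SS} for masas, and by Robertson, Sinclair, and Smith \cite{RSS} in general. Given $0<\alpha\le1$, one calls $B$ \emph{$\alpha$-strongly singular} if
\begin{equation}\label{ss}
\alpha\|u-\E_B(u)\|_2\le\|\E_B-\E_{uBu^*}\|_{\infty,2}
\end{equation}
for each unitary $u\in M$, where $\|T\|_{\infty,2}=\sup\{\|Tx\|_2:x\in M,\ \|x\|\le1\}$. Strong singularity is the case $\alpha=1$. Sinclair, Smith, White, and Wiggins \cite{SSWW} proved that every singular masa is strongly singular.

Subfactors behave differently. The main result of Grossman and Wiggins \cite{GW} is that the hyperfinite subfactor of index $2+\sqrt2$ is singular, while \eqref{ss} fails for it whenever $\alpha>\sqrt{2(\sqrt2-1)}$. Their proof, the only one known to us, places the subfactor in a quadrilateral of factors studied by Grossman and Jones \cite{GJ}. It draws on the existence, uniqueness and self-duality of this quadrilateral, on its bimodule decomposition and its angle, and on a further intermediate subfactor of index $2$. A planar algebra computation with Bisch's exchange relation and Landau's formula then shows that a particular unitary has zero expectation.

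We prove the theorem, with the same constant, without any of this structure. The point is that the unitary does not have to be chosen with care. If $N\subseteq M$ has finite index $d>3$, then \emph{every} unitary $u\in M$ with $\E_N(u)=0$ satisfies
\begin{equation}\label{main}
\|\E_N-\E_{uNu^*}\|_{\infty,2}\le\frac{d-2}{\sqrt{d-1}}.
\end{equation}
This comes from one application of the inequality $\|ab\|_2\le\|a\|_2\|b\|$ in the Jones tower. For $d=2+\sqrt2$ the right side is $\sqrt{2(\sqrt2-1)}$, and such a unitary is easy to write down. Hyperfiniteness is never used.

The estimate \eqref{main} appears to be new, but the other ingredients are not. The projections we use are built by the recursion of Jones \cite{J} and Wenzl \cite{W}. The proof of \eqref{main} starts from two orthogonal Jones projections, a configuration that occurs in \cite{GJ}, in the work of Evans and Gould \cite{EG}, and in Grossman's forked Temperley--Lieb algebras \cite{G}. The existence of the unitary is a special case of Popa's description \cite{P} of the projections with scalar expectation in index less than $4$. We prove that case directly, using projections in a tunnel as he does.

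Section \ref{prelims} fixes notation and records two standard lemmas. We prove \eqref{main} in Section \ref{estimate} and deduce the theorem in Section \ref{example}. Section \ref{second}, which is not needed for the theorem, gives a still quicker example at index $(3+\sqrt5)/2$.

\section{Preliminaries and Notation}\label{prelims}

Let $N\subseteq M$ be II$_1$ factors with $d=[M:N]<\infty$, and put $t=1/d$. We write $\tau$ for the normalized trace of any factor that occurs, $\|x\|_2=\tau(x^*x)^{1/2}$, and $\E_B$ for the trace-preserving conditional expectation onto a subalgebra $B$. The corresponding orthogonal projection onto $L^2(B)$ is $e_B$. All that we assume from subfactor theory is the following list of facts from \cite{J}.
\begin{enumerate}
\item The basic construction $M_1=\langle M,e_N\rangle$ is a II$_1$ factor with $[M_1:M]=d$. The Jones projection $e_N$ commutes with $N$, and
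\[
\E_M(e_N)=tI,\qquad e_Nxe_N=\E_N(x)e_N\quad(x\in M).
\]
\item There is a subfactor $N_1\subseteq N$ of index $d$ such that $N_1\subseteq N\subseteq M$ is a basic construction.
\item The index is multiplicative, and a proper subfactor has index at least $2$. If $d<4$, then $N'\cap M=\mathbb CI$.
\item The hyperfinite II$_1$ factor has a subfactor of index $4\cos^2(\pi/n)$ for each $n\ge3$. The values $n=8$ and $n=5$ give $2+\sqrt2$ and $(3+\sqrt5)/2$.
\end{enumerate}

The first lemma is a familiar fact about two projections on a Hilbert space.

\begin{lem}\label{two}
Let $P,Q\subseteq M$ be subfactors and $c\ge0$. Suppose that $\|x-\E_Q(x)\|_2\le c\|x\|_2$ for all $x\in P$, and that the same holds with $P$ and $Q$ exchanged. Then $\|\E_P-\E_Q\|_{\infty,2}\le\|e_P-e_Q\|\le c$.
\end{lem}

\begin{proof}
By hypothesis, $e_Pe_Q^\perp=(e_Q^\perp e_P)^*$ and $e_P^\perp e_Q$ have norm at most $c$. Their difference is $e_P-e_Q$ and their ranges are orthogonal, so for $\xi\in L^2(M)$,
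\[
\|(e_P-e_Q)\xi\|_2^2\le c^2\|e_Q^\perp\xi\|_2^2+c^2\|e_Q\xi\|_2^2=c^2\|\xi\|_2^2.
\]
The remaining inequality holds because $\|x\|_2\le\|x\|$.
\end{proof}

The second is one step of the Jones--Wenzl recursion.

\begin{lem}\label{step}
Let $A\subseteq B\subseteq\langle B,e\rangle$ be a basic construction of index $1/t$. Let $r\in B$ and $s\in A$ be projections with $r\le s$ and $\E_A(r)=\rho s$, where $\rho>0$. Then $r'=r-\rho^{-1}rer$ is a projection, and
\[
r'\le r,\qquad r'e=0,\qquad \E_B(r')=\Big(1-\frac t\rho\Big)r.
\]
\end{lem}

\begin{proof}
We have $rere=r\E_A(r)e=\rho\,re$. Hence $\rho^{-1}rer$ is a subprojection of $r$, and $r'e=0$. The last formula follows from $\E_B(e)=tI$.
\end{proof}

\section{Unitaries Orthogonal to a Subfactor}\label{estimate}

\begin{prop}\label{bound}
Suppose that $d>3$, and let $u\in M$ be a unitary with $\E_N(u)=0$. Then
\[
\|\E_N-\E_{uNu^*}\|_{\infty,2}\le\|e_N-e_{uNu^*}\|\le\frac{d-2}{\sqrt{d-1}}.
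\]
\end{prop}

\begin{proof}
Put $Q=uNu^*$, $p=e_N$ and $q=upu^*$. Since $pup=\E_N(u)p=0$, the projections $p,q\in M_1$ are orthogonal, and $r=I-p-q$ is a projection. Their expectations are
\[
\E_M(p)=\E_M(q)=tI,\qquad \E_M(r)=(1-2t)I.
\]
Fix $x\in N$. We have $pxq=xpq=0$ and $qxq=u\E_N(u^*xu)pu^*=\E_Q(x)q$, so $rxq=(x-\E_Q(x))q$. Therefore
\begin{equation}\label{norms}
\|rxq\|_2^2=t\,\|x-\E_Q(x)\|_2^2,\qquad \|rx\|_2^2=(1-2t)\|x\|_2^2.
\end{equation}

To compare these two norms, form the next basic construction $M\subseteq M_1\subseteq\langle M_1,e\rangle$. Lemma \ref{step}, applied with $s=I$ to $r$ and to $p^\perp$, gives projections
\[
f=r-\frac1{1-2t}\,rer,\qquad g=p^\perp-\frac1{1-t}\,p^\perp ep^\perp.
\]
Applied to $q$, it gives a projection $q-t^{-1}qeq$ with zero expectation, so $qeq=tq$. As $q\le p^\perp$, it follows that
\[
\|gq\|^2=\|qgq\|=1-\frac t{1-t}=\frac{1-2t}{1-t}.
\]
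Next, $fg=f$ because $f\le r\le p^\perp$ and $fe=0$. Also $g$ commutes with $x$, because $p$ and $e$ do. Thus $fxq=fgxq=(fx)(gq)$, and
\begin{equation}\label{key}
\|fxq\|_2^2\le\frac{1-2t}{1-t}\,\|fx\|_2^2.
\end{equation}

By Lemma \ref{step}, $\E_{M_1}(f)=\kappa r$, where $\kappa=(1-3t)/(1-2t)$ is positive since $d>3$. For every $y\in M_1$ we then have $\|fy\|_2^2=\tau(fyy^*)=\kappa\|ry\|_2^2$. So \eqref{key} remains true with $r$ in place of $f$, and by \eqref{norms} it becomes
\[
\|x-\E_Q(x)\|_2^2\le\frac{(1-2t)^2}{t(1-t)}\,\|x\|_2^2=\frac{(d-2)^2}{d-1}\,\|x\|_2^2.
\]
The same estimate holds with $N$ and $Q$ exchanged, since $[M:Q]=d$, $N=u^*Qu$ and $\E_Q(u^*)=u\E_N(u^*)u^*=0$. Now apply Lemma \ref{two}.
\end{proof}

\section{Subfactors of Index $2+\sqrt2$ are Not Strongly Singular}\label{example}

It remains to produce a unitary to which Proposition \ref{bound} applies, and to check singularity.

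\begin{lem}\label{unitary}
If $d=2+\sqrt2$, there is a self-adjoint unitary $u\in M$ with $\E_N(u)=0$.
\end{lem}

\begin{proof}
Here $t=1-1/\sqrt2$, so that $1-\frac t{1-t}=2-\sqrt2=2t$. Use ii) three times to obtain a tunnel
\[
N_3\subseteq N_2\subseteq N_1\subseteq N\subseteq M.
\]
Its Jones projections $e_1\in N_1$, $e_2\in N$ and $e_3\in M$ all commute with $N_3$. Starting from $r_1=I-e_1$, two applications of Lemma \ref{step} give projections $r_2=r_1'\in N$ and $r_3=r_2'\in M$. They commute with $N_3$, and satisfy $r_3\le r_2\le r_1$ and
\[
\E_{N_2}(r_1)=(1-t)I,\qquad \E_{N_1}(r_2)=2t\,r_1,\qquad \E_N(r_3)=\tfrac12r_2.
\]
Hence $v=2r_3-r_2$ is self-adjoint, with $v^2=r_2$ and $\E_N(v)=0$.

We assemble $u$ from three copies of a piece of $v$. Since $\E_{N_2}(r_2)$ is the scalar $2t(1-t)=\sqrt2-1>\frac13$, there is a projection $z\in N_3$ with $\tau(zr_2)=\frac13$. The projection $zr_2$ lies in $N$ and commutes with $v$. Choose partial isometries $w_1,w_2,w_3\in N$ with $w_i^*w_j=\delta_{ij}zr_2$ and $\sum_iw_iw_i^*=I$, and put $u=\sum_iw_ivw_i^*$. Then $u=u^*$, $\E_N(u)=\sum_iw_i\E_N(v)w_i^*=0$, and
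\[
u^2=\sum_iw_iv(zr_2)vw_i^*=\sum_iw_i(zr_2)w_i^*=I.\qedhere
\]
\end{proof}

The next lemma is well known. We give the usual argument.

\begin{lem}\label{singular}
If $d<4$ and $d$ is not an integer, then $N$ is singular in $M$.
\end{lem}

\begin{proof}
Let $K$ be the von Neumann algebra generated by the unitaries of $M$ that normalize $N$. It contains $N$, and it is a factor because $N'\cap M=\mathbb CI$. If $w$ normalizes $N$, then $w^*\E_N(w)$ commutes with $N$ and is therefore a scalar, so either $w\in N$ or $\E_N(w)=0$. Consequently any two of the left $N$-modules $L^2(N)w$ are equal or orthogonal. They have dimension one and span $L^2(K)$, so $[K:N]$ is an integer. In particular $K\ne M$, whence $[K:N]=d/[M:K]\le d/2<2$ and $K=N$.
\end{proof}

\begin{thm}\label{final}
Let $N\subseteq M$ be any inclusion of II$_1$ factors of index $2+\sqrt2$, for instance the hyperfinite one. Then $N$ is singular in $M$, but it is not $\alpha$-strongly singular for any $\alpha>\sqrt{2(\sqrt2-1)}$. In particular, it is not strongly singular.
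\end{thm}

\begin{proof}
Singularity is Lemma \ref{singular}. The unitary $u$ of Lemma \ref{unitary} has $\|u-\E_N(u)\|_2=1$. If \eqref{ss} holds for this $u$, then Proposition \ref{bound} gives
\[
\alpha^2\le\frac{(d-2)^2}{d-1}=\frac2{1+\sqrt2}=2(\sqrt2-1)<1.\qedhere
\]
\end{proof}

\section{A Second Example}\label{second}

If one only wants some singular subfactor that is not strongly singular, the reflection in a single Jones projection is enough. It also gives a smaller constant, since $3-\sqrt5<2(\sqrt2-1)$.

\begin{prop}
If $d=(3+\sqrt5)/2$, then $N$ is singular in $M$, but it is not $\alpha$-strongly singular for any $\alpha>\sqrt{3-\sqrt5}$.
\end{prop}

\begin{proof}
Singularity is again Lemma \ref{singular}. Let $e\in M$ be the Jones projection for $N_1\subseteq N$ as in ii), and put $u=I-2e$ and $Q=uNu$. Then $\|u-\E_N(u)\|_2^2=4t(1-t)$. For $x\in N$, expanding $uxu$ gives
\[
\E_N(uxu)=\E_{N_1}(x)+(1-4t)\big(x-\E_{N_1}(x)\big).
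\]
The two summands are orthogonal and $|1-4t|\le1$, so
\[
\|\E_Q(x)\|_2=\|\E_N(uxu)\|_2\ge|1-4t|\,\|x\|_2.
\]
Equivalently, $\|x-\E_Q(x)\|_2^2\le8t(1-2t)\|x\|_2^2$. Conjugation by $u$ exchanges $N$ and $Q$, so Lemma \ref{two} applies, and \eqref{ss} forces
\[
\alpha^2\le\frac{8t(1-2t)}{4t(1-t)}=\frac{2(d-2)}{d-1}=3-\sqrt5.\qedhere
\]
\end{proof}

\end{document}
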